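# Finite LTL Synthesis under Fairness Assumptions: A Complexity Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study synthesis for temporal objectives in nondeterministic domains under state-action fairness, the standard environment assumption of automated planning. Its complexity in the size of the domain was known only to lie between EXPTIME and NEXPTIME. We prove that it is NEXPTIME-complete, already for one fixed and very simple LTLf objective. This follows from a dichotomy that covers every next-free LTL assumption and every next-free LTLf objective, with or without quality measures. Either no domain lets the specification tell a fair environment from a random one, and realizability is in EXPTIME, or realizability is NEXPTIME-complete. For safe and co-safe assumptions, we decide which case holds and give a synthesis algorithm for the easier case.

## 1 Introduction

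Plans that retry an action until it succeeds were studied by Cimatti et al. (2003) under the name *strong cyclic plans*. Their correctness rests on an assumption called *state-action fairness*: an action that is tried infinitely often in a state produces each of its outcomes infinitely often. In 2015, De Giacomo and Vardi proposed synthesizing terminating strategies from Linear Temporal Logic on finite traces (LTLf). Camacho, Bienvenu, and McIlraith (2018) added quality measures, together with environment assumptions that are read over infinite traces. Fairness is one of the assumptions that their *constrained synthesis* was designed to express. Their Büchi-game algorithms, however, cover only conjunctions of safe and co-safe formulae.

The natural way to handle fairness is to multiply the domain by an automaton for the objective, and to look for a strong cyclic plan in the product (Camacho et al. 2017; De Giacomo and Rubin 2018). Aminof, De Giacomo, and Rubin (2020) found that this solves a different problem. It is correct for an environment that picks outcomes *at random*, but not for one that is merely *fair*. They gave a correct algorithm based on Rabin games and proved 2EXPTIME-completeness in the size of the objective. In the size of the domain, their upper bound is NEXPTIME, and the lower bound is EXPTIME, inherited from reachability goals (Rintanen 2004). To our knowledge this gap has remained open.

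The gap matters because objectives tend to be short and domains large. If the problem were in EXPTIME, some better compilation to strong cyclic planning could repair the product construction. We show that no such repair exists unless EXPTIME = NEXPTIME. Moreover, for next-free specifications, a single domain on which the product construction gives the wrong answer already implies NEXPTIME-completeness.

Section 3 defines the two readings of fairness and shows how they come apart. Section 4 proves the dichotomy and closes the complexity gap. Section 5 treats the assumptions for which Camacho, Bienvenu, and McIlraith gave their algorithms. There we characterize the hard specifications by a pattern in an automaton, and synthesize strategies for all the others. Section 6 extends the results to quality measures, and Section 7 discusses related work and what remains open. The longer proofs appear after the references.

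## 2 Preliminaries

### 2.1 Linear Temporal Logic

Fix a finite set $\mathcal P$ of propositions and let $\Sigma=2^{\mathcal P}$. We use the standard semantics of LTL on $\Sigma^\omega$ and of LTLf on $\Sigma^+$. A formula is *next-free* if its only temporal operators are until, release, and the derived operators $\Diamond$ and $\Box$. *Safe* and *co-safe* formulae have their usual meaning. Violations of the former, and satisfaction of the latter, are witnessed by finite prefixes.

A *stuttering* of a word replaces each letter by a finite, nonempty block of copies of that letter. A language is *stutter-invariant* if it contains a stuttering of $w$ exactly when it contains $w$. By induction on formulae, next-free formulae define stutter-invariant languages, on finite and on infinite traces.

### 2.2 Automata and Games

Every $\omega$-regular language is recognized by a deterministic parity automaton (DPA). For $q\subseteq\Sigma^\omega$ and $u\in\Sigma^*$, write $q\cdot u=\{w\mid uw\in q\}$. The *residual automaton* of $W$ has the sets $W\cdot u$ as states and a transition from $q$ to $q\cdot a$ on each letter $a$. We call its strongly connected components simply *components*. An *obligation* is a Boolean combination of $\omega$-regular safety languages.

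We use four published results.

- **(F1)** In a finite Markov decision process with a parity objective, the almost-surely winning positions can be computed in polynomial time. So can one deterministic positional strategy that wins almost surely from all of them (Chatterjee, Jurdziński, and Henzinger 2004).
- **(F2)** Finite Rabin games are determined. If the Rabin player wins, it wins with a positional strategy, and whether a given positional strategy wins can be checked in polynomial time (Emerson and Jutla 1988; Klarlund 1994).
- **(F3)** The components of the residual automaton of an obligation can be declared *accepting* or *rejecting* so that the following holds. A word belongs to a residual $q$ iff its run from $q$ eventually stays in an accepting component. This automaton is computable in polynomial time from any deterministic weak automaton for the language (Maler and Staiger 1997; Löding 2001).
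- **(F4)** Succinct 3SAT is NEXPTIME-complete (Papadimitriou and Yannakakis 1986). Its input is a circuit that maps $(j,k)\in\{0,1\}^m\times\{1,2,3\}$ to the $k$-th literal of the $j$-th clause of a formula with $2^m$ clauses and $2^m$ variables.

## 3 Synthesis under Fairness

### 3.1 Domains and Specifications

A *domain* $D$ has a finite set $S$ of states, an initial state $s_0$, and a labelling $\lambda:S\to\Sigma$. Each state $s$ has a finite nonempty set $E(s)$ of *actions*, and each action $e$ has a nonempty set $\mathrm{out}(e)\subseteq S$ of *outcomes*. The sets $E(s)$ are disjoint, so our actions are what is often called state-action pairs.

A *play* is a sequence $s_0e_0s_1e_1\cdots$ in which the agent picks $e_n\in E(s_n)$ and the environment picks $s_{n+1}\in\mathrm{out}(e_n)$. Its *trace* is $\lambda(s_0)\lambda(s_1)\cdots$. A *strategy* for either player maps histories to choices.

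Domains are given either *explicitly* or *compactly*. A compact domain has a set of fluents containing $\mathcal P$, an initial valuation, and a set of operators. Each operator has a precondition and a nonempty list of alternative effects, all of them sets of literals. The states are the valuations of the fluents. The actions at a state are the applicable operators, or a self-loop if none applies.

A *specification* consists of an LTL assumption $\alpha$ and an LTLf objective $\varphi$. It defines the *winning condition*

$$W(\alpha,\varphi)=\{\pi\in\Sigma^\omega\mid \pi\not\models\alpha,\ \text{or some finite prefix of }\pi\text{ satisfies }\varphi\}.$$

This language is $\omega$-regular. It is stutter-invariant when $\alpha$ and $\varphi$ are next-free. It is an obligation when $\alpha$ is a conjunction of a safe and a co-safe formula.

### 3.2 Two Readings of Fairness

**Definition 1.** A play is *fair* if every action that occurs infinitely often is followed infinitely often by each of its outcomes. A strategy *wins fairly* for $W$ if every fair play consistent with it has its trace in $W$. It *wins almost surely* if the trace is in $W$ with probability 1 when outcomes are drawn uniformly at random.

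For a fixed $W$, the problem $\mathrm{FAIR}(W)$ asks whether the agent wins fairly in a given domain.

**Comparison with prior formulations.** Winning fairly for $W(\alpha,\varphi)$ is constrained synthesis in the sense of Camacho, Bienvenu, and McIlraith, with the dynamics and the fairness of $D$ added to the assumption $\alpha$. The agent outputs their end marker at the first prefix that satisfies $\varphi$. Planning for an LTL goal over infinite traces is covered as well, by letting $W$ be the set of models of the goal.

Let $\mathcal A$ be a DPA for $W$ with state set $Q$. The *position* reached by a history is $(s,q)$, where $s$ is its last state and $q$ is the state of $\mathcal A$ after reading its labels. A play is *$\mathcal A$-fair* if, whenever an action is taken infinitely often at a position, each of its outcomes follows infinitely often at that position. The next proposition collects known facts (see Aminof, De Giacomo, and Rubin 2020).

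**Proposition 1.** *Fix an $\omega$-regular $W$.*

1. *A strategy that wins fairly also wins almost surely.*
2. *Whether the agent wins almost surely in an explicit domain is decidable in polynomial time. If it does, it has a strategy depending only on the position under which every $\mathcal A$-fair play has its trace in $W$.*
3. *$\mathrm{FAIR}(W)$ is in NP for explicit domains and in NEXPTIME for compact ones.*
4. *If the agent does not win fairly, the environment has a strategy under which every play is fair and has its trace outside $W$.*

**Definition 2.** $W$ is *sensitive* if there is a domain in which the agent wins almost surely but does not win fairly. Otherwise it is *insensitive*.

### 3.3 Illustrative Example

A robot must dock at a time when every spill has been mopped up:

$$\varphi_{\mathrm{dock}}=\Diamond\,\mathit{dock}\ \wedge\ \Box(\mathit{spill}\to\Diamond\,\mathit{mop}).$$

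It starts in the hall, and the domain is as follows.

- The hall has one action. Its two outcomes are a state labelled $\mathit{spill}$ and a state labelled $\mathit{mop}$, and both lead on to the corridor.
- The corridor has one action. Its two outcomes are the hall and the door.
- At the door, the robot may return to the hall or enter an absorbing state labelled $\mathit{dock}$.

The hall, the corridor, and the door have empty labels.

The robot wins almost surely by docking the first time it reaches the door just after a mopping. It does not win fairly. The environment alternates between spilling and mopping, and sends the robot to the door only after a spill. Every such play is fair, and none has a prefix satisfying $\varphi_{\mathrm{dock}}$. Hence $W(\top,\varphi_{\mathrm{dock}})$ is sensitive.

Now give the corridor a second, identical action. The robot wins fairly by reserving one copy for visits that follow a mopping, because the environment must be fair to each copy separately. In the next section we make reserving an action as hard as satisfying a propositional formula.

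## 4 The Complexity of Fair Synthesis

**Theorem 1.** *Let $W$ be $\omega$-regular and stutter-invariant.*

1. *If $W$ is insensitive, then $\mathrm{FAIR}(W)$ is in P for explicit domains and in EXPTIME for compact domains.*
2. *If $W$ is sensitive, then $\mathrm{FAIR}(W)$ is NP-complete for explicit domains and NEXPTIME-complete for compact domains.*

The first part and the upper bounds follow from Proposition 1. For the lower bounds we use no information about the structure of $W$. We take any domain that witnesses sensitivity and insert a satisfiability test into each of its actions.

### 4.1 The Reduction

Fix a domain $D$ in which the agent wins almost surely but not fairly, and a DPA $\mathcal A$ for $W$ with state set $Q$. Let $\Psi$ be a 3CNF formula. We call its clauses and its variables *items*.

The domain $D_\Psi$ keeps the states of $D$ and its initial state, but replaces the actions. For each $s\in S$ and $e\in E(s)$, let $I_e=\mathrm{out}(e)\times Q$. We add states $H_{e,i}$, $K_{e,i,j}$, $L_{e,i,\ell}$, and $R_e$, for all $i\in I_e$, items $j$, and literals $\ell$. All of them are labelled $\lambda(s)$.

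| State | Chooser | Successors |
|---|---|---|
| $s$ | agent | $H_{e,i}$ for all $e\in E(s)$ and $i\in I_e$ |
| $H_{e,i}$ | environment | $K_{e,i,j}$ for all items $j$ |
| $K_{e,i,j}$, for a clause $j$ | agent | $L_{e,i,\ell}$ for all $\ell$ in $j$, and $R_e$ |
| $K_{e,i,x}$, for a variable $x$ | agent | $L_{e,i,x}$ and $L_{e,i,\neg x}$ |
| $L_{e,i,\ell}$, for $i=(t,q)$ | environment | $t$ and $R_e$ |
| $R_e$ | environment | all $t\in\mathrm{out}(e)$, and $H_{e,i}$ for all $i\in I_e$ |

Where the agent chooses, there is one single-outcome action per successor. Where the environment chooses, there is one action whose outcomes are all the successors.

**Lemma 1.** *The agent wins fairly in $D_\Psi$ iff $\Psi$ is satisfiable.*

*Proof sketch.* Given a satisfying assignment, the agent reserves the states $L_{e,(t,q),\ell}$ with $\ell$ true for times when $\mathcal A$ is in state $q$. Fairness at these states forces the outcome $t$ at those times, so the simulated play of $D$ is $\mathcal A$-fair.

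If $\Psi$ is unsatisfiable, the environment uses the variable items to make the agent visit literal states at times that suit the environment. Some clause consists entirely of literals visited in this way. The agent therefore reserves nothing, and the environment can copy its winning strategy from $D$. ∎

### 4.2 Consequences

**Corollary 1.** *Fair synthesis for LTL and LTLf specifications is NEXPTIME-complete in the size of a compact domain. The lower bound holds for the assumption $\top$ and the objective $\varphi_{\mathrm{dock}}$.*

*Proof.* Apply Theorem 1 to the example of Section 3.3. The upper bound in Proposition 1 does not need stutter-invariance. ∎

Unless EXPTIME = NEXPTIME, no sensitive next-free specification can therefore be compiled in polynomial time into a problem in EXPTIME. This excludes every compilation into strong cyclic planning, whether or not it uses a product.

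**Corollary 2.** *Let $W$ be $\omega$-regular, stutter-invariant, and sensitive. On explicit domains of size $n$, $\mathrm{FAIR}(W)$ is solvable in time $2^{O(n)}$. Under the Exponential Time Hypothesis, it is not solvable in time $2^{o(n)}$.*

*Proof.* The Rabin game of Proposition 1 has at most $\prod_s|E(s)|^{|Q|}\le 2^{|Q|n}$ positional strategies for the agent. The domain $D_\Psi$ has size linear in the number of variables and clauses of $\Psi$. The hypothesis excludes algorithms for 3SAT that are subexponential in that number (Impagliazzo, Paturi, and Zane 2001). ∎

**Remark 1.** Strengthening fairness by a bounded amount of history does not help. Call a play *$k$-fair* if every sequence of $k$ consecutive actions that occurs infinitely often is followed infinitely often by each outcome of its last action. Precede every action by a private path of $k-1$ single-outcome actions, repeating the label of its state. In the resulting domain, $k$-fairness and fairness coincide, and by stutter-invariance the winner is unchanged. So both lower bounds hold for $k$-fairness, for every fixed $k$.

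## 5 Algorithms for Safe and Co-Safe Assumptions

Theorem 1 does not say how to recognize sensitivity. In this section, $W$ is a stutter-invariant obligation, and we use its residual automaton as $\mathcal A$. States are therefore languages, and we compare them by inclusion.

### 5.1 Recognizing Sensitive Specifications

**Definition 3.** Let $p\neq q$ be states of one rejecting component $C$, with $p\cdot a=p$ and $q\cdot a=q$ for some letter $a$. They form a *critical pair* if

- (i) neither $p\subseteq q$ nor $q\subseteq p$, or
- (ii) $p\cdot w=q\cdot w\in C$ for some finite word $w$.

**Theorem 2.** *A stutter-invariant obligation is sensitive iff its residual automaton has a critical pair.*

A critical pair yields a witness domain with just one nondeterministic action. The converse follows from the algorithm of Section 5.2.

**Example 1.** For $\varphi_{\mathrm{dock}}$, consider the two states before docking, one with a spill pending and one without. They lie in one rejecting component, the empty letter fixes both, and a spill merges them. They form a critical pair.

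**Example 2.** Let $\alpha=\top$ and $\varphi=\Box\gamma\wedge\Diamond\chi_1\wedge\dots\wedge\Diamond\chi_k$. Here $\gamma$ is propositional, and each $\chi_i$ is built from propositional formulae using $\wedge$, $\vee$, and $\Diamond$. Inserting a letter that satisfies $\gamma$ preserves $\varphi$, so reading such a letter can only enlarge a residual. Any other letter leads to $\emptyset$ or $\Sigma^\omega$. All components are therefore singletons, and the specification is insensitive.

### 5.2 Synthesis without Critical Pairs

A *position* is now any pair $(s,q)$ with $q\cdot\lambda(s)=q$. From it, the agent needs the remaining labels to form a word in $q$. An outcome $t$ leads to $(t,q\cdot\lambda(t))$, which is again a position by stutter-invariance. The initial position is $(s_0,W\cdot\lambda(s_0))$.

Using (F1), compute the set $Z$ of almost-surely winning positions and a positional strategy $\sigma$ that wins almost surely from all of them. We do not return $\sigma$ itself, since nothing guarantees that it wins fairly. Instead, we start with $F=\emptyset$ and repeat the following *stage* until $F=Z$.

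1. Choose a component $C$ that contains the residual of some position in $Z\setminus F$, such that no other component reachable from $C$ does. For each state $s$, let $Y(s)=\{q\in C\mid (s,q)\in Z\setminus F\}$.
2. If $C$ is accepting, let $N=\{(s,q)\mid q\in Y(s)\}$, and attach the action $\sigma(s,q)$ to $(s,q)$.
3. If $C$ is rejecting, each $Y(s)$ is a chain, since no pair satisfies (i). When it is nonempty, let $\mathrm{low}(s)$ and $\mathrm{top}(s)$ be its least and greatest elements. Let $N$ consist of the positions $(s,\mathrm{top}(s))$ for which $|Y(s)|$ is maximal. Attach the action $\sigma(s,\mathrm{low}(s))$ to $(s,\mathrm{top}(s))$.
4. Add to $F$ every position $(s,r)$ such that $(s,q)\in N$ for some $q\subseteq r$.

The resulting strategy stores a residual $r$, initially the true one. At a state $s$, it looks up the stage in which $(s,r)$ entered $F$. If $(s,r)$ is not in the set $N$ of that stage, it replaces $r$ by some $q\subseteq r$ with $(s,q)\in N$. It then plays the attached action and, on outcome $t$, updates $r$ to $r\cdot\lambda(t)$.

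**Theorem 3.** *Suppose there is no critical pair. The procedure runs in time polynomial in the sizes of the explicit domain and the residual automaton. Its strategy wins fairly from every position in $Z$.*

**Corollary 3.** *Let $\alpha$ and $\varphi$ be next-free, with $\alpha$ a conjunction of a safe and a co-safe formula. Which case of Theorem 1 applies to $W(\alpha,\varphi)$ can be decided in time doubly exponential in the specification, without reference to any domain.*

*Proof.* Take the doubly exponential DFAs for the bad prefixes of the safe conjunct, the good prefixes of the co-safe conjunct, and $\varphi$. Make their accepting states absorbing. Their product is a deterministic weak automaton for $W(\alpha,\varphi)$, from which (F3) gives the residual automaton. Conditions (i) and (ii) are reachability questions in the product of that automaton with itself. ∎

## 6 Synthesis of High-Quality Strategies

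A formula $\varphi$ of LTLf[$\mathcal F$] assigns each finite trace a value from a finite set $V(\varphi)\subseteq[0,1]$. The traces of value at least $b$ form a regular language, for which a DFA can be constructed (Almagor, Boker, and Kupferman 2016).

Let $W_b$ consist of the infinite traces that violate $\alpha$ or have a prefix of value at least $b$. The *fair value* of a domain is the largest $b\in V(\varphi)$ for which the agent wins fairly for $W_b$. The *almost-sure value* is defined in the same way.

**Corollary 4.** *Let $\alpha$ and $\varphi$ be next-free. One of the following holds.*

1. *The two values agree in every domain. They are computable in polynomial time for explicit domains and in exponential time for compact ones.*
2. *For some $b\in V(\varphi)$, deciding whether the fair value is at least $b$ is NP-complete for explicit domains and NEXPTIME-complete for compact ones.*

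*Which case holds is decidable when $\alpha$ is a conjunction of a safe and a co-safe formula.*

*Proof.* By induction on formulae, stuttering does not change the value of a next-free formula. So each $W_b$ is stutter-invariant. The two values agree in all domains iff every $W_b$ is insensitive. Apply Theorems 1 and 2 to each of these finitely many languages. ∎

## 7 Discussion and Concluding Remarks

That fairness is weaker than randomness has long been known in verification, where it motivated stronger notions of fairness (Pnueli 1983; Pnueli and Zuck 1993). D'Ippolito, Rodríguez, and Sardiña (2018) examined the fairness assumption behind strong cyclic plans for reachability goals. The work closest to ours is that of Aminof, De Giacomo, and Rubin (2020). The separation of the two readings for temporal goals and the NEXPTIME upper bound are theirs. We have added the matching lower bound, the dichotomy, and the criterion.

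Other work extends finite-trace techniques to assumptions such as $\Box\Diamond p$ (Zhu et al. 2020) and to arbitrary LTL formulae (Weinhuber et al. 2026). Such methods treat the assumption as part of the input formula. State-action fairness instead contributes a condition for every state and action of the domain, and this is the source of the hardness shown here.

Two of our ingredients have clear ancestors. Letting one player choose a clause and the other a literal comes from the NP-hardness proof for Rabin games (Emerson and Jutla 1988). That proof is free to choose its winning condition. Here the condition is fixed and arbitrary, and the environment must be fair to all of its own choices. Chains of residuals are familiar from the study of memory in games (Colcombet, Fijalkow, and Horn 2014; Bouyer et al. 2022).

Two questions remain open. First, our classification concerns stutter-invariant conditions. Corollary 1 settles the worst case for all specifications, but we do not classify individual specifications whose use of the next operator breaks stutter-invariance. Second, although the dichotomy holds for every next-free assumption, we have shown sensitivity to be decidable only for obligations.

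## Proofs

**Proposition 1.** *The four facts of Section 3.2 hold for every $\omega$-regular $W$.*

*Proof.* (1) Whenever $e$ is taken, each outcome has probability $1/|\mathrm{out}(e)|$, regardless of the history. So under any strategy the play is fair with probability 1.

(2) Apply (F1) to the product of $D$ and $\mathcal A$. If the agent wins almost surely, we obtain a positional strategy and hence a finite Markov chain. Consider an $\mathcal A$-fair play of this chain. The positions it visits infinitely often are strongly connected and closed under successors, so they form a reachable bottom component. With positive probability, a random play visits exactly these positions infinitely often. They must therefore satisfy the parity condition.

(3) and (4). Consider the game on the product in which the agent wins if the play is unfair or satisfies the parity condition. Unfairness is a Rabin condition with one pair for each action $e$ and outcome $t$: $e$ occurs infinitely often, but $e\,t$ only finitely often. Parity conditions are Rabin conditions, and Rabin conditions are closed under union. Both claims follow from (F2), after expanding the domain if it is compact. ∎

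**Lemma 1.** *The agent wins fairly in $D_\Psi$ iff $\Psi$ is satisfiable.*

*Proof.* A play of $D_\Psi$ splits into *rounds*. Each round starts at a state $s\in S$, moves to some $H_{e,i}$, and lasts until the next state in $S$.

Every cycle within a round passes through $R_e$. An infinite round would therefore visit $R_e$ infinitely often without taking its outcomes in $S$, which is unfair. So all rounds of a fair play are finite.

If all rounds are finite, the play has a *projection* to $D$, which records $s$ and $e$ for each round. The trace of the play is a stuttering of the trace of its projection. Hence one is in $W$ iff the other is.

**($\Leftarrow$)** Fix a satisfying assignment, and let $\sigma$ be the strategy for $D$ from Proposition 1(2). The agent tracks the position $(s,q)$ of the projection. We call $q$ the *mode* of the current round.

At $s$, the agent sets $e=\sigma(s,q)$ and moves to $H_{e,(t,q)}$. On successive visits to the position $(s,q)$, it lets $t$ cycle through $\mathrm{out}(e)$. At a state $K_{e,(t',q'),j}$, it acts as follows.

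- If $q'$ is the current mode, it picks a true literal. One is available whether $j$ is a clause or a variable.
- Otherwise, it moves to $R_e$ if $j$ is a clause, and picks the false literal if $j$ is a variable.

Thus, for a true literal $\ell$, the state $L_{e,(t',q'),\ell}$ is visited only in rounds of mode $q'$.

Take a fair play consistent with this strategy. Suppose $(s,q)$ occurs infinitely often in its projection, and let $e=\sigma(s,q)$ and $t\in\mathrm{out}(e)$. Infinitely many rounds of mode $q$ begin by moving to $H_{e,(t,q)}$, and each of them continues to some $L_{e,(t,q),\ell}$ with $\ell$ true. One of these states is visited infinitely often. By fairness, the outcome $t$ is taken from it infinitely often, and each such round has mode $q$.

So the projection is $\mathcal A$-fair and consistent with $\sigma$. Its trace is in $W$ by Proposition 1(2).

**($\Rightarrow$)** Suppose $\Psi$ is unsatisfiable, and let $\tau$ be the environment's strategy for $D$ from Proposition 1(4). We construct an environment strategy for $D_\Psi$ under which every play is fair and has its trace outside $W$.

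For each pair $(e,i)$, the environment keeps a *table* that marks exactly one literal of each variable. The initial marks are arbitrary. Since $\Psi$ is unsatisfiable, every table has a clause whose literals are all marked. Otherwise, making the marked literals false would satisfy $\Psi$.

Suppose a round begins with a move to $H_{e,i}$. The environment applies $\tau$ to the projected history followed by $e$, obtaining a *target* $t\in\mathrm{out}(e)$. It then plays up to three phases.

1. At $H_{e,i}$, it picks a clause whose literals are all marked in the table of $(e,i)$. If the agent moves to a literal state, the environment picks $R_e$ there. Either way, the play reaches $R_e$.
2. It picks $H_{e,i'}$ and then $K_{e,i',j}$. Here $(i',j)$ is the next pair in a cyclic list of all pairs with $i'\in\{t\}\times Q$ and $j$ an item. There is one such list for each $(e,t)$. If the agent now moves to $L_{e,i',\ell}$, we call this visit a *probe* of that state. If moreover $j$ is a variable, the environment marks $\ell$ and unmarks its negation in the table of $(e,i')$. On odd-numbered probes of a state it picks $t$, which ends the round. On even-numbered probes it picks $R_e$.
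3. If the play has returned to $R_e$, it picks $t$.

Every round ends at its target. The projection is therefore consistent with $\tau$, so it is fair in $D$ and its trace is outside $W$.

It remains to show that the play is fair in $D_\Psi$. Single-outcome actions impose no requirement. If $e$ occurs finitely often in the projection, its new states are visited finitely often. So let $e$ occur infinitely often. By fairness of the projection, every $t\in\mathrm{out}(e)$ is the target of infinitely many rounds that use $e$.

*The states $H_{e,i}$.* Phase 2 uses every pair $(i',j)$ with $i'\in I_e$ infinitely often. So every outcome of every $H_{e,i'}$ is taken infinitely often.

*The state $R_e$.* For the same reason, each outcome $H_{e,i'}$ is taken infinitely often. Consider an outcome $t\in\mathrm{out}(e)$. Among the rounds with target $t$, either the agent moves directly to $R_e$ in phase 2 infinitely often, or some literal state is probed infinitely often. In both cases phase 3 is reached infinitely often, and it takes the outcome $t$.

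*The states $L_{e,i,\ell}$.* If such a state is probed infinitely often, both of its outcomes are taken infinitely often. Suppose it is probed only finitely often, and let $x$ be the variable of $\ell$. The pair $(i,x)$ is used infinitely often in phase 2, and each time the agent must pick $\ell$ or its negation. After the last probe of $L_{e,i,\ell}$, it always picks the negation. From some point on, $\ell$ is thus never marked in the table of $(e,i)$. Phase 1 visits only marked literals, so $L_{e,i,\ell}$ is visited finitely often.

The play is therefore fair, and the agent does not win fairly. ∎

**Theorem 1.** *For a stutter-invariant $\omega$-regular $W$, $\mathrm{FAIR}(W)$ is in P and EXPTIME (for explicit and compact domains respectively) if $W$ is insensitive. Otherwise it is NP-complete and NEXPTIME-complete.*

*Proof.* If $W$ is insensitive, winning fairly and winning almost surely are equivalent by Proposition 1(1). Proposition 1(2) then gives the bounds, after expanding the domain if it is compact.

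Let $W$ be sensitive. The upper bounds are Proposition 1(3). Since $D$ and $\mathcal A$ are fixed, Lemma 1 gives NP-hardness for explicit domains.

For compact domains, let $\Psi$ be given by a circuit as in (F4). An item is now a string of $m+1$ bits, the first of which says whether it is a clause or a variable. We modify $D_\Psi$ in two ways, giving each new state the label of the state that it follows.

- The action at $H_{e,i}$ becomes a complete binary tree of two-outcome actions, with the states $K_{e,i,j}$ as leaves.
- Each action from a state $K_{e,i,j}$ to a literal state becomes a path of single-outcome actions.

Lemma 1 remains valid. Its first half uses fairness only at literal states and at $R_e$. In its second half, if $e$ is used infinitely often, then every leaf of each of its trees is reached infinitely often. So every action in those trees has both outcomes infinitely often.

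The modified domain has a compact description that is computable in polynomial time. The fluents are $\mathcal P$, one fluent for each of polynomially many control locations, an item register, a literal register, and one fluent for each gate of the circuit. The control location records the current step together with $s$, $e$, and $i$, which range over fixed sets.

At level $k$ of a tree, one operator with two effects sets the $k$-th bit of the item register. At a leaf for a clause, the agent either moves to $R_e$ or selects one of three positions, and the circuit is then evaluated gate by gate. At a leaf for a variable, the agent selects a sign. In both cases the resulting literal is copied, bit by bit, into the literal register. Each evaluation or copying step uses a constant number of single-effect operators with mutually exclusive preconditions.

Entering a literal state clears all registers and gate fluents except the literal register. Entering $R_e$, $H_{e,i}$, or a state of $S$ clears all of them. Hence each state of the modified domain corresponds to exactly one reachable valuation, and the two descriptions have the same fair plays. NEXPTIME-hardness follows from (F4). ∎

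**Theorem 3.** *If there is no critical pair, the procedure of Section 5.2 runs in polynomial time, and its strategy wins fairly from every position in $Z$.*

*Proof.* Call a set of positions *upward closed* if, together with $(s,q)$, it contains every position $(s,r)$ with $r\supseteq q$. The set $Z$ is upward closed, and step 4 keeps $F$ upward closed and inside $Z$. Each stage adds a position to $F$, so the procedure terminates in polynomial time.

For every position in $Z$, all successors under $\sigma$ lie in $Z$, since each has positive probability.

**Claim.** Fix a stage, with $F$ as it was at the start of that stage. From a position in $N$, every outcome $t$ of the attached action leads to a position in $F$ or in $N$. If $C$ is rejecting and the outcome leads from $(s,\mathrm{top}(s))$ to $N$, then $\mathrm{low}(s)\cdot\lambda(t)=\mathrm{low}(t)$.

*Proof of claim.* If $C$ is accepting, the successor lies in $Z$. If it is not in $F$, then its residual lies in $C$ by the choice of $C$, so it is in $N$.

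Let $C$ be rejecting, and let $(s,\mathrm{top}(s))\in N$. The attached action is $\sigma(s,\mathrm{low}(s))$, so $(t,\mathrm{low}(s)\cdot\lambda(t))\in Z$. By upward closure, $(t,q\cdot\lambda(t))\in Z$ for all $q\in Y(s)$.

Suppose $(t,\mathrm{top}(s)\cdot\lambda(t))\notin F$. Since $F$ is upward closed, none of the positions $(t,q\cdot\lambda(t))$ with $q\in Y(s)$ is in $F$. By the choice of $C$, the map $q\mapsto q\cdot\lambda(t)$ therefore sends $Y(s)$ into $Y(t)$.

This map preserves inclusion. It is injective, because two residuals with the same image would form a critical pair by (ii). Since $|Y(s)|$ is maximal, it is an order isomorphism between the two chains. So $|Y(t)|$ is also maximal, $\mathrm{top}(s)$ maps to $\mathrm{top}(t)$, and $\mathrm{low}(s)$ maps to $\mathrm{low}(t)$. This proves the claim.

Now take a fair play consistent with the strategy. The stored residual is always contained in the true one. By the claim, the stage of the stored position never increases, so it is eventually constant. From then on, the stored position remains in the set $N$ of that stage and is never replaced. The stored residual then follows the transitions of the automaton inside $C$.

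If $C$ is accepting, the remaining trace belongs to the stored residual by (F3). It then belongs to the true residual, and the play is winning.

Suppose that $C$ is rejecting, and let $B$ be the set of states visited infinitely often. At each $s\in B$, the agent eventually always plays $\sigma(s,\mathrm{low}(s))$. By fairness, every outcome $t$ of this action is taken infinitely often. So $t\in B$, and $t$ leads from $N$ to $N$. By the claim, $\mathrm{low}(s)\cdot\lambda(t)=\mathrm{low}(t)$.

The nonempty set $\{(s,\mathrm{low}(s))\mid s\in B\}$ is thus closed under all outcomes of $\sigma$. Every play of $\sigma$ from this set stays in the rejecting component $C$ and is losing. This contradicts the fact that the set lies in $Z$. ∎

**Theorem 2.** *A stutter-invariant obligation is sensitive iff its residual automaton has a critical pair.*

*Proof.* If there is no critical pair, Theorem 3 shows that $W$ is insensitive.

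Let $p,q$ be a critical pair in $C$, with letter $a$. Since $p\neq q$, we may name them so that $q\not\subseteq p$. Choose finite words $u,x,y$ with

$$W\cdot u=p,\qquad p\cdot x=q,\qquad q\cdot y=p.$$

If (i) fails, then (ii) holds, and we take $y$ to be $w$ followed by a word that leads from $p\cdot w$ to $p$. In that case also $p\cdot y=p$.

Nonempty $\omega$-regular sets contain ultimately periodic words. Choose such a word $z\in q\setminus p$ and, if (i) holds, also $z'\in p\setminus q$.

The domain begins with a path labelled $u$ that leads to a state $m$. This state has one action, with outcomes $n_1$ and $n_2$. The states $m$, $n_1$, and $n_2$ are all labelled $a$, so passing through them leaves the residuals $p$ and $q$ unchanged.

- At $n_1$, the agent either follows a path labelled $x$ back to $m$, or leaves along a lasso labelled $z$.
- At $n_2$, it follows a path labelled $y$ back to $m$. If (i) holds, it may instead leave along a lasso labelled $z'$.

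All actions other than the one at $m$ have a single outcome.

The agent wins almost surely as follows. At $n_1$, it leaves if the residual is $q$, and follows $x$ if it is $p$. At $n_2$, it leaves if the residual is $p$ and (i) holds, and follows $y$ otherwise. The residual at $m$ is then always $p$ or $q$, and the agent leaves only along a winning lasso. From any visit to $m$, it leaves within two passes with probability at least $1/4$.

The agent does not win fairly. Let the environment pick $n_1$ when the residual is $p$, and $n_2$ when it is $q$. If the agent ever leaves, the play is fair, and it is losing because $z\notin p$ and $z'\notin q$. If the agent never leaves, the outcomes $n_1$ and $n_2$ alternate, so the play is fair. Its run stays in the rejecting component $C$, so it is losing too. Hence $W$ is sensitive. ∎
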